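\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Charge diffusion and fluctuation conductivity in layered $d$-wave superconductors near critical disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the in-plane and $c$-axis conductivities of a layered $d$-wave superconductor near critical disorder beyond first order in the fluctuations. The local $z=2$ action used for this transition is incomplete, because the quartic vertex contains a diffusion pole with the same scaling dimension as its local part. In the quantum disorder regime, the coupling to diffusion gives a critical term proportional to $\sqrt T$, which overtakes the Aslamazov-Larkin $T^2$ law. In the quantum critical regime, it changes the thermal mass and the amplitude of the $T^{1/4}$ law at leading order. We obtain the two-loop corrections in closed form for small and large interlayer separation. In the latter case the $c$-axis correction is logarithmically large, and its resummation turns the inverse-square divergence into an inverse first power. We also include the quenched fluctuations of the mass and find where the expansion holds.
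\end{abstract}
\maketitle

\section{Introduction}

Nonmagnetic impurities break $d$-wave pairs. At a critical scattering rate the transition temperature vanishes, and a quantum critical point separates the superconductor from a diffusive metal. In a layered material the pair fluctuations near this point cross over from two-dimensional (2D) to three-dimensional (3D) behavior, and they affect the in-plane and $c$-axis transport differently.

The accepted description is a Hertz-Millis action\cite{hertz} with dynamical exponent $z=2$, combined with the Aslamazov-Larkin (AL) conductivity.\cite{al,lv} It gives a $T^2$ law in the quantum disorder (QD) regime and, in 3D, a $T^{1/4}$ law in the quantum critical (QC) regime.\cite{rc,ai} The 2D problem was studied in Refs.~\onlinecite{herbut,dp,podolsky,galitski}. Among these, Podolsky {\it et al.} went beyond the Hartree approximation by simulating purely relaxational dynamics. Tifrea {\it et al.}\cite{tifrea} treated the layered system and concluded that, at large interlayer separation, the $c$-axis conductivity diverges more strongly than the in-plane one. Full first-order calculations exist for related pair-breaking transitions.\cite{shah,dzero} All these works either remain at Gaussian order or take the quartic vertex to be a constant. Sknepnek {\it et al.}\cite{svn} supported this choice by showing that $d$-wave symmetry suppresses the coupling to Cooperons.

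Symmetry does not suppress the coupling to charge diffusion. A pair is damped because it decays into two electrons, and their charge must then diffuse away. The resulting vertex vanishes for static fields, but in the critical range of frequencies and momenta it is as large as the local one. In this work we derive this coupling and find its consequences for both conductivities.

We use established tools: the sigma model for interacting electrons,\cite{fink} the Altshuler-Aronov formula,\cite{aa} the Gor'kov-Eliashberg equations,\cite{ge} and dephasing by Nyquist noise.\cite{aak} Interaction corrections mediated by critical modes are known near magnetic transitions.\cite{paul} Nonlinear fluctuation corrections involving diffusion were studied near the thermal $s$-wave transition by Larkin and Ovchinnikov.\cite{lo} The classical limit of our theory is of the model E type, whose renormalization group is known.\cite{modelE} Our main new results are Eqs.~(\ref{vertex}), (\ref{mass}), (\ref{QD}), (\ref{2D}), (\ref{caxis}), (\ref{3D}) and (\ref{quarter}). They are asymptotic results of an expansion in $1/k_Fl$.

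Section II derives the action. Section III computes the renormalization of the diffusion modes and of the pair mass. Section IV gives the conductivities in the QD and QC regimes, and Sec.~V discusses the results and their limits.

\section{Fluctuation propagator and diffusion modes in layered systems}

We take the model of Refs.~\onlinecite{ai,tifrea} and allow for a Coulomb interaction $V_q$ at small momentum transfer,
\be
{\cal H}=\sum_{k\sigma}\xi_k c^\dagger_{k\sigma}c_{k\sigma}
+\sum_n\int d^2r\,U_n({\bf r})\rho_n({\bf r})
-g_0\sum_q{\cal P}^\dagger_q{\cal P}_q+\frac12\sum_qV_q\rho_q\rho_{-q}.
\ee
Here $\xi_k=v_F(k_\parallel-k_F)+J\cos k_zs$, and ${\cal P}_q=\sum_kf_kc_{q/2-k\downarrow}c_{q/2+k\uparrow}$ with $f_k=\sqrt2\cos2\phi_k$. The potential $U_n$ is Gaussian white noise of strength $1/2\pi\nu\tau$, independent in each layer, and $\nu$ is the density of states per spin and layer. We set $\hbar=k_B=1$ and define
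\be
D=\frac{v_F^2\tau}{2},\qquad \eta=\frac{J^2\tau}{2},\qquad g=4\pi\nu D=k_Fl,\qquad
x_q=Dq_\parallel^2+2\eta(1-\cos\theta),\qquad a_q=1+2\nu V_q ,
\ee
with $\theta=q_zs$ and $\int_q=\int d^2q_\parallel\,d\theta/(2\pi)^3$. We assume $g\gg1$, $J\tau\ll1$ and $T\tau\ll1$. The model without Coulomb interaction has $a=1$, and strong screening means $a\to\infty$.

Since $f$ has zero average over the Fermi surface, the impurity ladder drops out of the pair bubble up to terms of fourth order in $q$.\cite{ai} With $\delta\xi=\xi_{k+q/2}-\xi_{k-q/2}$, the inverse fluctuation propagator is
\be
K^{-1}=\nu\tau m_0+\nu\left\langle f^2\ln(1+\tau|\omega|+i\tau\delta\xi)\right\rangle_{FS}
\simeq\nu\tau\left(m_0+|\omega|+\frac{x_q}{2}\right),\qquad
m_0=\frac1\tau\ln\frac{\tau_c}{\tau}+\frac{2\pi^2}{3}\tau T^2 ,
\ee
where $\tau_c$ is the critical scattering time. The static quartic term follows from the Abrikosov-Gor'kov gap equation. With $\tilde\ep=\ep+1/2\tau$, it is
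\be
\frac{\nu|\Delta|^4}{4}\int_0^\infty d\ep\left[\frac{\langle f^4\rangle}{\tilde\ep^3}-\frac{1}{2\tau\tilde\ep^4}\right]
=\beta\nu\tau^2|\Delta|^4,\qquad \beta=\frac{\langle f^4\rangle}{2}-\frac13=\frac5{12}.
\ee

We write $m$ for the renormalized mass, that is, the inverse static susceptibility of $\psi=\sqrt{\nu\tau}\,\Delta$, and put $E_q=m+x_q/2$. We assume $m\tau\ll1$. The QD regime is $T\ll m$ and the QC regime is $T\gg m$. Large interlayer separation means $\eta\ll m$, and small separation means $\eta\gg m$. The basic momentum integral is
\be\label{L}
\frac1\nu\int_q\frac{1}{c+x_q/2}=\frac2g\,[L_0-L(c)],\qquad
L(c)={\rm arccosh}\left(1+\frac c\eta\right),\qquad
R\equiv\frac1{L'(m)}=\sqrt{m(m+2\eta)},
\ee
where $L_0\sim\ln(1/\eta\tau)$ is a cutoff constant.

To retain the diffusion modes we use the replicated sigma model,\cite{fink} with $Q^2=1$. The Green's function is $G=\sum_\pm\frac12(1\pm Q)(-\xi\pm i/2\tau)^{-1}$. The pair field enters the fermion determinant as $if\hat\Delta$, where $\hat\Delta$ is off-diagonal in Nambu space. The first-order term vanishes on angular averaging. The $Q$-dependent part of the second-order term comes from $\sum_kG^RG^A=2\pi\nu\tau$ and equals $(\pi\nu\tau/2)\Tr(\hat\Delta Q\hat\Delta Q)$.

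This term is even in the Cooperon components of $Q$, so it does not generate them. We may therefore take $Q={\rm diag}(Q_1,-Q_2)$, with saddle point $Q_1=Q_2=\Lambda\equiv\sgn\,\ep$. Decoupling $V_q$ by a potential $\varphi$, we obtain
\begin{align}\label{action}
S={}&\pi\nu\sum_{j=1,2}\Tr\left[\tfrac14Q_j\hat xQ_j-(\ep\pm\varphi)Q_j\right]
+\pi\,\Tr\left[\psi\psi^*-\psi Q_2\psi^*Q_1\right]\nonumber\\
&+\sum_n\int d^2r\int_0^{1/T}\!dt\left[\psi^*\Big(m_0+\frac{\hat x}{2}\Big)\psi+\frac\beta\nu|\psi|^4+\varphi\Big(\nu+\frac1{2\hat V}\Big)\varphi\right].
\end{align}
The upper sign belongs to $j=1$, and $\psi_{\ep\ep'}=\psi_{\ep-\ep'}$. At the saddle point the second trace equals $\sum_\omega|\omega||\psi_\omega|^2/T$. It vanishes for static fields, so the static functional is not counted twice. Freezing $Q_j=\Lambda$ gives the Hertz-Millis action. The operators omitted from Eq.~(\ref{action}) carry extra powers of $\tau$ times a soft energy. They include those responsible for the Maki-Thompson and density-of-states corrections.

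For $\ep>0>\ep'$ let $d_j=(Q_j)_{\ep\ep'}$ and $\Om=\ep-\ep'$. The quadratic action of each $d_j$ is $(\pi\nu/2)(x_q+\Om)|d_j|^2$. The linear term is $-\pi\nu(B_jd_j^*+{\rm c.c.})$, where
\be\label{B}
B_1=\varphi_{q\Om}+\frac1\nu\sum_{k\omega}\sgn(\ep'-\omega)\,\psi_{k+q,\omega+\Om}\psi^*_{k\omega},
\qquad B_2(\ep,\ep')=-B_1(-\ep',-\ep).
\ee
Integrating over $d_j$ gives
\be\label{vertex}
\delta S=-4\pi\nu\sum_q\sum_{\ep>0>\ep'}\frac{|B_1|^2}{x_q+\Om}.
\ee
There are $\Om/2\pi T$ terms at fixed $\Om$. Hence Eq.~(\ref{vertex}) contains a quartic vertex of order $\nu^{-1}\Om/(x_q+\Om)$, even when $V=0$. For $\Om\sim x_q$ it has the same size and scaling dimension as $\beta/\nu$.

The mass also has quenched fluctuations,\cite{herbut,svn} with $\overline{\delta m\,\delta m}=W\delta_{nn'}\delta({\bf r}-{\bf r}')$. The diagrams for $W$ consist of two electron loops joined by impurity ladders. Their most singular part, $\int d\ep\,d\ep'\int_q(x_q+\ep+\ep')^{-2}$, converges in the infrared. They are therefore governed by $q\sim1/l$ and $\ep\sim1/\tau$, which gives $W\sim(k_F\tau)^{-2}$.

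The part of $\delta m$ quadratic in $U$ gives a lower bound on the coefficient. For Gaussian disorder, the projection of a quantity on the variables $|U_p|^2$ is found by varying its average with respect to the disorder correlator. The Born pair-breaking rate weights each scattering event by $(f_k-f_{k'})^2/2$. The projection of $\tau\delta m$ is thus $\int d^2p\,(2\pi)^{-2}r_p\,(|U_p|^2/\overline{|U_p|^2}-1)$, where
\be
r_p=\frac{(f_k-f_{k'})^2}{k_F^2\sin\chi}=\frac{8}{k_F^2}\sin^22\phi_p\,\sin\chi,\qquad p=2k_F\sin\frac\chi2 .
\ee
It follows that $\tau^2W\ge2\int d^2p\,(2\pi)^{-2}r_p^2=32/\pi k_F^2$, or
\be\label{w}
w\equiv\frac{W}{2\pi D}=\frac{c_W}{g^2\tau},\qquad c_W\ge\frac{32}{\pi^2}.
\ee
We have not evaluated the number $c_W$, and express our results through $w$. Besides $1/g$, the small parameters of the expansion are $w/R$ and
\be
y=\frac{T}{gR}.
\ee

\section{Renormalization of the soft modes}

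\subsection{Quantum disorder regime}

At energies well below $m$ the pair field can be integrated out. Consider a mode with $d_1=\pm d_2=d$, independent of $\ep$ at fixed $\Om$. The upper sign describes spin and the lower sign charge. With $N=\Om/2\pi T$, its bare action is $\pi\nu N|d|^2(x_q+\Om)$. For $|\omega|\ll m$ the local pair correlator is $\langle|\psi_\omega|^2\rangle=\pi\nu T\,\delta Z$, where
\be\label{dZ}
\delta Z=\frac1{\pi\nu}\int_k\frac1{E_k}=\frac{2}{\pi g}\,[L_0-L(m)].
\ee
There are three contributions at order $1/g$.

(i) Average the second trace in Eq.~(\ref{action}) with one $Q_j$ set equal to $\Lambda$. Since $\sum_\omega\langle|\psi_\omega|^2\rangle\,\sgn(\ep-\omega)=\nu\ep\,\delta Z$, this replaces $\ep$ by $Z\ep$, where $Z=1+\delta Z$.

(ii) The same average with both $Q_j$ off-diagonal is $\mp2\pi^2\nu T\delta Z\,N^2|d|^2$. It changes the coefficient of $\Om$ by $\mp\delta Z$.

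(iii) At second order in the linear term, a fluctuating $B_1$ lowers the coefficient of $\Om$ in the charge mode by $2\nu\langle|B_1|^2\rangle/T$. The pair part of Eq.~(\ref{B}) has variance $\nu^{-2}T^2\sum_\omega\int_k(E_k+|\omega|)^{-2}=T\delta Z/\nu$. The potential has variance $(T/2\nu)(1-1/a)$.

The spin and charge modes therefore have the denominators $x_q+Z_t\Om$ and $x_q+Z_s\Om$, with
\be\label{Zs}
Z=1+\delta Z,\qquad Z_t=Z-\delta Z=1,\qquad Z_s=Z+\delta Z-2\delta Z-\Big(1-\frac1a\Big)=\frac1a .
\ee
None of these terms changes $x_q$. No $s$-wave Cooper amplitude is generated at this order, because $\langle\psi\psi\rangle=0$.

The thermodynamic meaning of these constants\cite{cdc} provides a check. The thermal free energy of the pairs is $-(\pi T^2/3)\int_kE_k^{-1}$, which multiplies the electronic specific heat by exactly $Z$. Singlet pairs with particle-hole symmetry leave the spin susceptibility and the compressibility unchanged at this order, as Eq.~(\ref{Zs}) requires.

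\subsection{Quantum critical regime}

The mass follows from the one-loop potential in a static uniform background, $\psi=\psi_0+\psi'+i\psi''$. Put $M=4\psi_0^2/\nu$. The second trace in Eq.~(\ref{action}) contains $\pi\psi_0^2\sum|d_1-d_2|^2$, which replaces $x$ by $x+M$ in the charge mode. Equation~(\ref{B}) becomes $B_1=\varphi-2i\psi_0\psi''/\nu$. After integration over $d_j$, the Gaussian action is
\begin{align}
TS_2=\sum_{q\Om}\Big\{&\big(E+|\Om|+\tfrac32\beta M\big)|\psi'|^2+\big(E+|\Om|+\tfrac12\beta M\big)|\psi''|^2\nonumber\\
&+\frac{\nu a}{a-1}|\varphi|^2-\frac{\nu|\Om|}{x+|\Om|+M}\Big|\varphi-\frac{2i\psi_0}{\nu}\,\sgn\Om\;\psi''\Big|^2\Big\}.
\end{align}
The determinant of the $Q$ modes drops out in the replica limit. Up to terms independent of $M$, the potential is
\be\label{U}
{\cal U}=\frac T2\sum_\Om\int_q\ln\left\{\big(E+|\Om|+\tfrac32\beta M\big)\,
\frac{(E+|\Om|+\frac12\beta M)(|\Om|+ax+aM)-a|\Om|M}{x+|\Om|+M}\right\}.
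\ee
At the mean-field minimum of the ordered phase, $m+\beta M/2=0$, the numerator of the fraction reduces to
\be\label{mode}
(|\Om|+x/2)(|\Om|+ax)+aMx/2 .
\ee
For $a=1$ and long wavelengths this is the sound mode $\Om^2+Mx/2$, as charge conservation demands. The local action would give the overdamped form $|\Om|+x/2$.

The mass shift $\partial{\cal U}/\partial\psi_0^2$ at $\psi_0=0$ is
\be\label{Sigma}
\Sigma=\frac T\nu\sum_\Om\int_q\left[\frac{4\beta}{E+|\Om|}+\frac{2aE}{(E+|\Om|)(ax+|\Om|)}-\frac{2}{x+|\Om|}\right].
\ee
The first term is the Hartree term of the local theory. The other two cancel at $\Om=0$. For $\Om\ne0$ we may put $m=0$ in the summand, which changes the mass by a relative amount $O(g^{-1}\ln^2\eta\tau)$. The last two terms then sum to
\be
-\frac{2\lambda|\Om|}{(x+|\Om|)(x+2|\Om|)},\qquad \lambda=1\ \ (a\to\infty),\qquad \lambda=2\ \ (a=1).
\ee
The local theory corresponds to $\lambda=0$. By Eq.~(\ref{L}), these terms contribute $-(2\lambda T/g)\sum_\Om[L(|\Om|)-L(|\Om|/2)]$.

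We absorb the $T=0$ part into $\tau_c$. The Abel-Plana formula gives $(\int d\Om/2\pi-T\sum_\Om)L(|\Om|)=T\Phi(T/\eta)$, with
\be
\Phi(t)=\frac2\pi\int_0^\infty du\,\frac{{\rm Im\,arccosh}(1+itu)}{e^u-1}
\simeq\begin{cases}\zeta(3/2)\sqrt{t/\pi},&t\ll1,\\ \ln2t,&t\gg1.\end{cases}
\ee
The random mass adds $-W\int_qE_q^{-1}={\rm const}+wL(m)$. For any ratio $T/\eta$ we thus find
\be\label{mass}
m=m_0+\frac Tg\left[(8\beta+2\lambda)\,\Phi\Big(\frac T\eta\Big)-2\lambda\,\Phi\Big(\frac T{2\eta}\Big)\right]+\Big(w-\frac{8\beta T}{g}\Big)L(m).
\ee
To leading order in $y$ and $w/R$, its limits are
\begin{align}
m&=m_0+\frac{A_\lambda T^{3/2}}{g\sqrt\eta},\qquad A_\lambda=\frac{\zeta(3/2)}{\sqrt\pi}\Big[\frac{10}3+(2-\sqrt2)\lambda\Big]&&(T\ll\eta),\label{m3}\\
m&=m_0+\frac{10T}{3g}\ln\frac{2^{3\lambda/5}\,T}{m}&&(\eta\ll m).
\end{align}
The values are $A_0=4.91$, $A_1=5.78$ and $A_2=6.64$. The error of the local theory therefore stays finite as $g\to\infty$.

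\section{Fluctuation conductivity beyond first order}

A uniform vector potential does not generate $d_j$ in linear response. The one-loop pair conductivity of Eq.~(\ref{action}) is therefore the AL term,
\be\label{AL}
\sigma^{AL}_\alpha=\frac{4e^2}{s}\int_kv_\alpha^2\int\frac{d\omega}{\pi}\,\frac{[{\rm Im}\,{\cal G}_k(\omega)]^2}{4T\sinh^2(\omega/2T)},\qquad
{\cal G}_k=\frac1{E_k-i\omega},\qquad v_\alpha=\frac{\partial E_k}{\partial k_\alpha}.
\ee
Its limits have the familiar forms\cite{lv,ai}
\begin{align}
\sigma^{AL}_\parallel&=\frac{2e^2T^2(m+\eta)}{9sR^3},&\sigma^{AL}_c&=\frac{2e^2s\eta^2T^2}{9DR^3}&&(T\ll m),\label{ALQD}\\
\sigma^{AL}_\parallel&=\frac{e^2T}{2\pi sR},&\sigma^{AL}_c&=\frac{e^2sT}{2\pi D}\Big(\frac{m+\eta}{R}-1\Big)&&(T\gg m).\label{ALQC}
\end{align}
At fixed $m$, Eq.~(\ref{ALQC}) is linear in $T$. This agrees with Refs.~\onlinecite{ai,podolsky} and differs from the $T^{-2}$ behavior reported in Ref.~\onlinecite{tifrea}. The Drude conductivity is $\sigma_n=e^2g/2\pi s$, so $y=\sigma^{AL}_\parallel/\sigma_n$ in the QC regime.

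\subsection{Quantum disorder regime}

For $T\ll\min(m,\eta)$ the system is an anisotropic 3D disordered Fermi liquid, with $D_x=D_y=D$, $D_z=\eta s^2$, and the parameters (\ref{Zs}). The Altshuler-Aronov result for such a liquid is\cite{aa,fink}
\be\label{AA}
\sigma_\alpha(T)-\sigma_\alpha(0)=Ce^2D_\alpha\sqrt{\frac{ZT}{D_xD_yD_z}}\left[h\Big(\frac{Z_s}Z\Big)+3h\Big(\frac{Z_t}Z\Big)\right],\qquad
h(u)=1-\frac{2u}{1+\sqrt u},
\ee
where $C=|\zeta(1/2)|/(6\sqrt2\,\pi^{3/2})=0.0309$. The usual statement has $Z=1$. The form above follows by rescaling the frequencies, which sends $T\to ZT$ and $Z_{s,t}\to Z_{s,t}/Z$.

We have $h(0)=1$ and $h(1/Z)\simeq3\delta Z/4$. With Coulomb interaction, $a\to\infty$ as $q\to0$, and the product of $\sqrt Z$ and the square bracket equals $1+11\delta Z/4$. Using Eq.~(\ref{dZ}), the part that is singular at critical disorder is
\be\label{QD}
\delta\sigma_\parallel=-\frac{11C}{2\pi}\,\frac{e^2}{gs}\sqrt{\frac T\eta}\;{\rm arccosh}\Big(1+\frac m\eta\Big),\qquad
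\delta\sigma_c=\frac{\eta s^2}{D}\,\delta\sigma_\parallel .
\ee
For $V=0$ the product is $3\delta Z$, and the factor $11$ becomes $12$. Weak localization varies as $T^{3/4}$ or a higher power in 3D,\cite{aa} so it does not affect these coefficients.

\subsubsection{Large interlayer separation, $\eta\ll m$}

The AL terms scale as $T^2/m^2$ in the plane and as $T^2/m^3$ along the $c$ axis. At low temperature both are overtaken by Eq.~(\ref{QD}), which is proportional to $-\sqrt T\ln(2m/\eta)$. The two directions then have the same dependence on the distance to critical disorder.

\subsubsection{Small interlayer separation, $\eta\gg m$}

The sum of Eqs.~(\ref{ALQD}) and (\ref{QD}) is
\be
\sigma^{AL}_\parallel+\delta\sigma_\parallel=\frac{e^2}{s}\left[\frac{T^2}{9\sqrt{2\eta}\,m^{3/2}}-\frac{11C}{\sqrt2\,\pi}\,\frac{\sqrt{mT}}{g\eta}\right].
\ee
The second term dominates below $T^*\simeq m(m/g^2\eta)^{1/3}$. The coefficient of $\sqrt T$ in the conductivity thus has a square-root cusp as a function of disorder.

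\subsection{Quantum critical regime}

The corrections with the highest power of $T/m$ come from modes with real frequencies $\omega\sim m\ll T$. The second trace in Eq.~(\ref{action}) converts a pair of frequency $\omega$ into electrons of energies $\ep$ and $\omega-\ep$. For a local electron distribution $F=n_F+\delta F$, the damping kernel is
\be
\int d\ep\,[1-F(\ep)-F(\omega-\ep)]=\omega-2\int d\ep\,\delta F .
\ee
It involves only the excess density $\rho$, which obeys a closed continuity equation because $D$ is independent of energy. Hence the slow modes satisfy Gor'kov-Eliashberg equations with thermal noise,
\be\label{GE}
\partial_t\psi=-\frac{\delta{\cal F}}{\delta\psi^*}-2i\varphi\psi+{\rm noise},\qquad
\partial_t\rho=-2\nu\hat x\varphi-\frac1e\nabla\cdot{\bf j}_s+{\rm noise}.
\ee
Here ${\cal F}$ is the static functional, ${\bf j}_s$ is the pair current, and $\varphi=a\rho/2\nu$ is now the electrochemical potential. Linearizing Eq.~(\ref{GE}) about $\psi_0$ reproduces Eq.~(\ref{mode}) exactly.

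The remaining part of $\delta F$ modulates only the noise power and $m$, as a local temperature would. In a correlation volume $\langle\delta T^2\rangle\sim ym^2$, so its relative effect is of order $y[(m/T)^2+(\partial m/\partial T)^2]$. Near critical disorder this is much smaller than $y$.

We write the generator of Eq.~(\ref{GE}) as ${\cal L}_0+{\cal L}_1$. The part ${\cal L}_1$ couples $\psi$ to $\rho$ and is antisymmetric with respect to the equilibrium measure. Under ${\cal L}_0$, the field $\psi_k$ has variance $T/E_k$ and decay rate $E_k$, while $\varphi_q$ has variance $Ta_q/2\nu$ and decay rate $a_qx_q$.

The total pair current is ${\cal J}=2e\sum_kv_\alpha|\psi_k|^2$, and per unit volume $T\sigma_\alpha=\langle{\cal J}(-{\cal L}_0-{\cal L}_1)^{-1}{\cal J}\rangle$. With $u_k=v_\alpha/E_k$ we have
\be
X\equiv(-{\cal L}_0)^{-1}{\cal J}=e\sum_ku_k|\psi_k|^2,\qquad
{\cal L}_1X=-2ie\sum_{kk'}(u_k-u_{k'})\,\varphi_{k-k'}\psi^*_k\psi_{k'} .
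\ee
The zeroth order, $(2e^2T/s)\int_kv_\alpha^2/E_k^3$, is Eq.~(\ref{ALQC}). The first order in ${\cal L}_1$ vanishes. The second order is $-\langle{\cal L}_1X(-{\cal L}_0)^{-1}{\cal L}_1X\rangle/T$, and Wick's theorem gives
\be\label{back}
\delta_\varphi\sigma_\alpha=-\frac{2e^2T^2}{\nu s}\int_k\int_{k'}\frac{a_q\,(u_k-u_{k'})^2}{E_kE_{k'}\,(a_qx_q+E_k+E_{k'})},\qquad q=k-k' .
\ee

The couplings $\beta$ and $W$ are independent of momentum and $v_\alpha$ is odd, so neither corrects the current vertex at first order. Thus $\beta$ enters only through $m$. The random mass also changes the frequency dependence of the propagator,
\be
\delta{\cal G}_k(p)=-w\,\frac{L(m+p)-L(m)}{(E_k+p)^2},\qquad p=-i\omega .
\ee
We insert this into Eq.~(\ref{AL}) for $T\gg m$ and close the frequency contour, using
\be
\int\frac{d\omega}{\pi}\,\frac{{\rm Im}\,\delta{\cal G}(-i\omega)}{\omega(E^2+\omega^2)}=\frac{\delta{\cal G}(0)-\delta{\cal G}(E)}{E^2}.
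\ee
The result is
\be\label{rand}
\delta_w\sigma_\alpha=\frac{2e^2Tw}{s}\int_k\frac{v_\alpha^2}{E_k^4}\,[L(m+E_k)-L(m)].
\ee
Equations~(\ref{mass}), (\ref{AL}), (\ref{back}) and (\ref{rand}) give the pair conductivity to first order in $y$ and $w/R$, for any ratio $m/\eta$.

We evaluate Eq.~(\ref{back}) for strong screening. In the isotropic 2D and 3D limits, rescale so that $E=1+k^2$ and $x=2q^2$. Let $G_1$, $G_2$, $H$ and $Y$ be the Fourier transforms of $1/E$, $1/E^2$, $v_\alpha^2/E^3$ and $1/x$. Then $H=G_2-r_\alpha^2G_1/2$, and $u_k/E_k=-\partial_\alpha E_k^{-1}$. In real space, Eq.~(\ref{back}) becomes
\be\label{I}
\frac{\delta_\varphi\sigma_\alpha}{\sigma^{AL}_\alpha}=-\frac{2I}{H(0)^2}\,y,\qquad
I=\int d^dr\,Y(r)\left[2G_1G_2-3r_\alpha^2G_1^2\right].
\ee

\subsubsection{Large interlayer separation, $\eta\ll m$}

Here $G_1=K_0(r)/2\pi$, $G_2=rK_1(r)/4\pi$, $H(0)=1/4\pi$ and $Y=-(\ln r)/4\pi$. A constant in $Y$ drops out, since the bracket in Eq.~(\ref{I}) integrates to zero. Differentiating the identity $\int_0^\infty r^{p-1}K_0^2\,dr=2^{p-3}\Gamma^4(p/2)/\Gamma(p)$ with respect to $p$ gives
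\be
I=-\frac1{8\pi^2}\int_0^\infty dr\,\ln r\left(r^2K_0K_1-\tfrac32r^3K_0^2\right)=\frac1{24\pi^2}.
\ee
Relative to $\sigma^{AL}_\parallel$, Eq.~(\ref{rand}) equals $(2w/m)\int_1^\infty dE\,(E-1)E^{-4}\ln(1+E)$. Therefore
\be\label{2D}
\sigma_\parallel=\sigma_\parallel^{AL}\left[1-\frac43\,y+\frac43(1-\ln2)\,\frac wm\right].
\ee

Along the $c$ axis $u_k=\eta s\sin(k_zs)/E_k$, and $u_k-u_{k'}$ does not vanish as $q_\parallel\to0$. The range $\eta\ll x_q\ll m$ in Eq.~(\ref{back}) gives $\delta_\varphi\sigma_c/\sigma_c^{AL}=-\frac43y\ln(m/\eta)$. This can be large even when $y$ is small.

These logarithms can be summed. The modes of $\varphi$ in this range are uniform over a correlation length. They form a Gaussian white noise with correlator $(T/\nu x_q)\delta(t)$, and the pairs modify it only at relative order $y$. Their sole effect is to multiply $\psi_n$ by $\exp(-2i\int\varphi_n\,dt)$. The interlayer current is proportional to ${\rm Im}\,\psi_n^*\psi_{n+1}$, so its correlator acquires the factor
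\be
\exp\Big\{-2\Big\langle\Big[\int_0^t(\varphi_{n+1}-\varphi_n)\,dt'\Big]^2\Big\rangle\Big\}=e^{-\gamma|t|},\qquad
\gamma=\frac{4T}{\nu}\int_q\frac{1-\cos\theta}{x_q}=\frac{4T}{g}\ln\frac m\eta .
\ee
The decay rate $2E_k$ in the Kubo formula is replaced by $2E_k+\gamma$. To leading logarithmic accuracy,
\be\label{caxis}
\sigma_c=\frac{e^2s\eta^2T}{\pi D}\int_m^\infty\frac{dE}{E^2(2E+\gamma)}
=\frac{e^2s\eta^2T}{\pi D}\left[\frac1{\gamma m}-\frac2{\gamma^2}\ln\Big(1+\frac\gamma{2m}\Big)\right].
\ee
For $\gamma\ll m$ this reproduces the AL value $e^2s\eta^2T/4\pi Dm^2$ and the logarithmic correction above. In the opposite limit,
\be\label{caxis2}
\sigma_c\simeq\frac{e^2\nu s\eta^2}{m\ln(m/\eta)},\qquad \frac1{\ln(m/\eta)}\ll y\ll1 .
\ee
Up to the logarithm, the $c$-axis conductivity now diverges with the same power as the in-plane one.

Two conditions apply. The noise is white only for $a_qx_q\gg m+\gamma$, so for finite screening $\ln(m/\eta)$ is replaced by $\ln\min(m/\eta,a)$, with $a$ taken at $\theta\sim1$. In addition, the omitted density-of-states term is of order $e^2s\eta T\tau/D$ up to a logarithm, and it is negligible only for $\eta\gg\tau m(m+\gamma)$. Since $m\tau\sim T\tau/gy$, this is compatible with Eq.~(\ref{caxis2}) at large $g$.

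\subsubsection{Small interlayer separation, $\eta\gg m$}

Now $G_1=e^{-r}/4\pi r$, $G_2=e^{-r}/8\pi$, $H(0)=1/8\pi$ and $Y=1/8\pi r$, so that
\be
I=\frac1{32\pi^2}\int_0^\infty dr\,(1-r)e^{-2r}=\frac1{128\pi^2}.
\ee
In Eq.~(\ref{rand}) we use $L(c)\simeq\sqrt{2c/\eta}$ and find
\be
\frac{\delta_w\sigma_\alpha}{\sigma_\alpha^{AL}}=\frac{32}{3\pi}\frac wR\int_0^\infty dk\,\frac{k^4(\sqrt{2+k^2}-1)}{(1+k^2)^4}
=\frac{32}{3\pi}\frac wR\Big(\frac\pi8-\frac16-\frac\pi{32}\Big).
\ee
The term with the square root becomes $\int_0^18t^4(1+t^2)^{-4}dt$ under the substitution $t=k/\sqrt{2+k^2}$. In both directions, therefore,
\be\label{3D}
\sigma_\alpha=\sigma_\alpha^{AL}\left[1-y+\Big(1-\frac{16}{9\pi}\Big)\frac wR\right].
\ee
The in-plane correction due to charge conservation is simply $-(\sigma^{AL}_\parallel)^2/\sigma_n$.

At critical disorder, when the $T^{3/2}$ term dominates Eq.~(\ref{m3}), the leading behavior is
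\be\label{quarter}
\sigma_\parallel=\frac{e^2}{2\pi s}\sqrt{\frac{g}{2A_\lambda}}\,\Big(\frac T\eta\Big)^{1/4},\qquad \sigma_c=\frac{\eta s^2}{D}\,\sigma_\parallel .
\ee
The exponent is that of Ref.~\onlinecite{rc}. The number $1/(2\pi\sqrt{2A_\lambda})$ equals $0.0468$ with Coulomb interaction and $0.0437$ without it, whereas the local action gives $0.0508$.

Equation~(\ref{quarter}) requires $T\ll\eta$, and the $T^{3/2}$ term must exceed the $\tau T^2$ term in $m_0$, as noted in Ref.~\onlinecite{ai}. It also requires $w\ll R$. With Eq.~(\ref{w}), these conditions read
\be\label{window}
g^{-2}(J\tau)^{-2/3}\ll T\tau\ll\min\left[(J\tau)^2,\,(gJ\tau)^{-2}\right].
\ee
This window is open for $g^{-3/4}\ll J\tau\ll1$ and closes as $J\tau\to1$. Weak interlayer coupling is therefore essential for a parametrically wide $T^{1/4}$ regime in this model.

\section{Conclusions}

The pair field at the disorder-driven $d$-wave transition couples to charge diffusion as strongly as it couples to itself. Retaining this coupling changes the conductivity in both regimes. In the QD regime the leading critical temperature dependence is the $\sqrt T$ term (\ref{QD}). In the QC regime the thermal mass and the amplitude of the $T^{1/4}$ law differ from their Hertz-Millis values by finite factors, and Eqs.~(\ref{2D}) and (\ref{3D}) give the first corrections to the AL formula. The stronger $c$-axis divergence at large separation, found in Ref.~\onlinecite{tifrea}, survives only while $y\ln(m/\eta)\ll1$. Equation~(\ref{caxis}) describes how it is lost.

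These results are perturbative. They require $g\gg1$, $y\ll1$ and $w\ll R$, and $\tau_c$ denotes the critical value extrapolated from this domain. The constant $c_W$ has been bounded from below but not computed. The limit (\ref{caxis2}) needs a large logarithm, so for moderate screening and anisotropy one should use Eq.~(\ref{back}).

Rare superconducting regions have a density exponentially small in $R/w$ and do not appear at any order of the expansion. They are expected to control exponentially low temperatures and the region $R\lesssim w$,\cite{rare} about which we make no claim.

\begin{thebibliography}{99}
\bibitem{hertz} J. A. Hertz, Phys. Rev. B {\bf 14}, 1165 (1976); A. J. Millis, {\it ibid.} {\bf 48}, 7183 (1993).
\bibitem{al} L. G. Aslamazov and A. I. Larkin, Sov. Phys. Solid State {\bf 10}, 875 (1968).
\bibitem{lv} A. I. Larkin and A. A. Varlamov, arXiv:cond-mat/0109177.
\bibitem{rc} R. Ramazashvili and P. Coleman, Phys. Rev. Lett. {\bf 79}, 3752 (1997).
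\bibitem{ai} H. Adachi and R. Ikeda, arXiv:cond-mat/0109389.
\bibitem{herbut} I. F. Herbut, Phys. Rev. Lett. {\bf 85}, 1532 (2000).
\bibitem{dp} D. Dalidovich and P. Phillips, Phys. Rev. B {\bf 63}, 224503 (2001).
\bibitem{podolsky} D. Podolsky, A. Vishwanath, J. Moore, and S. Sachdev, arXiv:cond-mat/0510597.
\bibitem{galitski} V. Galitski, arXiv:0710.1868.
\bibitem{tifrea} I. Tifrea, D. Bodea, I. Grosu, and M. Crisan, arXiv:cond-mat/0302547.
\bibitem{shah} N. Shah and A. Lopatin, arXiv:0705.1890.
\bibitem{dzero} M. Dzero, M. Khodas, and A. Levchenko, arXiv:2308.05791.
\bibitem{svn} R. Sknepnek, T. Vojta, and R. Narayanan, arXiv:cond-mat/0211519.
\bibitem{fink} A. M. Finkel'stein, Sov. Phys. JETP {\bf 57}, 97 (1983); D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. {\bf 66}, 261 (1994).
\bibitem{aa} B. L. Altshuler and A. G. Aronov, in {\it Electron-Electron Interactions in Disordered Systems}, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
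\bibitem{ge} L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP {\bf 27}, 328 (1968).
\bibitem{aak} B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitskii, J. Phys. C {\bf 15}, 7367 (1982).
\bibitem{paul} I. Paul, C. P\'epin, B. N. Narozhny, and D. L. Maslov, Phys. Rev. Lett. {\bf 95}, 017206 (2005); P. S. Wei\ss\ {\it et al.}, arXiv:1507.02603.
\bibitem{lo} A. I. Larkin and Yu. N. Ovchinnikov, JETP {\bf 92}, 519 (2001).
\bibitem{modelE} P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. {\bf 49}, 435 (1977); C. De Dominicis and L. Peliti, Phys. Rev. B {\bf 18}, 353 (1978).
\bibitem{cdc} C. Castellani and C. Di Castro, Phys. Rev. B {\bf 34}, 5935 (1986).
\bibitem{rare} J. A. Hoyos, C. Kotabage, and T. Vojta, Phys. Rev. Lett. {\bf 99}, 230601 (2007); B. Spivak, P. Oreto, and S. A. Kivelson, Phys. Rev. B {\bf 77}, 214523 (2008).
\end{thebibliography}

\end{document}
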